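\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{times}
\usepackage{hyperref}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\RR}{\mathbb R}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cM}{\mathcal M}
\newcommand{\lo}{u_{\rm lo}}
\newcommand{\hi}{u_{\rm hi}}
\newcommand{\tN}{\tilde N}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of scattering for the two dimensional cubic focusing
nonlinear Schr\"odinger system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
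We give a short proof that the cubic focusing Schr\"odinger system on $\RR^2$
with infinitely many components is globally well-posed and scatters in
$L_x^2h^1$ when the mass is at most half the mass of the ground state. The
spacetime bound depends only on the $L_x^2h^1$ norm of the data. Below the
threshold, this theorem is due to Cheng, Guo, Hwang and Yoon, and to Luo. Their
proofs rest on a long time Strichartz estimate in $U^2$ and $V^2$ spaces. We
replace it by a bilinear estimate which follows from the local conservation of
mass. The only results we quote are linear estimates for scalar functions and
Weinstein's inequality. The proof also covers the $N$-coupled system.

\bigskip
\noindent\textbf{Keywords}: Nonlinear Schr\"odinger system, scattering, ground
state, bilinear estimate, interaction Morawetz estimate.

\bigskip
\noindent\textbf{Mathematics Subject Classification (2020)} Primary: 35Q55;
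Secondary: 35P25, 35B40.
\end{abstract}

\section{Introduction}

This article concerns the Cauchy problem
\begin{equation}\label{nls}
\begin{cases}
i\partial_tu+\Delta u=-F(u),\\
u(0)=u_0,
\end{cases}
\qquad
F_j(u)=\Big(2\sum_k|u_k|^2-|u_j|^2\Big)u_j,
\end{equation}
where $u=\{u_j\}_{j\in\ZZ}$ and $u_j:\RR\times\RR^2\to\mathbb C$. Put
\[
|u|^2=\sum_j|u_j|^2,\qquad \Gamma(u)=\sum_j|u_j|^4,\qquad
\cN(u)=2|u|^4-\Gamma(u)\ge0.
\]
The flow preserves the $L^2$ norm of each component, and hence both the mass
$\int|u|^2\dd x$ and the quantity
\[
\|u\|_{L_x^2h^1}^2=\sum_j\langle j\rangle^2\|u_j\|_{L_x^2}^2.
\]
Regular solutions also conserve the energy
\[
E(u)=\int_{\RR^2}\Big(\frac12|\nabla u|^2-\frac14\cN(u)\Big)\dd x.
\]

The system governs large scale solutions of the cubic Schr\"odinger equation on
$\RR^2\times\mathbb T$, see \cite{CGYZ}. With one component it is the
mass-critical equation, for which B.~Dodson proved scattering in the defocusing
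case \cite{D1} and below the ground state in the focusing case \cite{D2}.
K.~Yang and L.~Zhao \cite{YZ} carried the argument of \cite{D1} over to the
defocusing system. The focusing system was then treated by X.~Cheng, Z.~Guo,
G.~Hwang and H.~Yoon \cite{CGHY}, and independently by Y.~Luo \cite{Luo}. The
borderline mass was studied by X.~Cheng, Z.~Ma and J.~Zheng \cite{CMZ}. Most of
the work behind \cite{CGHY,Luo} lies in the long time Strichartz estimate and
the Morawetz error bounds which they take from \cite{D1,YZ}.

Recently J.~Wang \cite{Wa} found a direct proof of the defocusing theorem, based
on a modified energy and the bilinear virial identity of F.~Planchon and L.~Vega
\cite{PV}. His result covers finite systems with nonnegative potential energy,
so it does not apply to \eqref{nls}.

\subsection{The infinite coupled system}

Let $Q$ be the ground state of $\Delta Q-Q+Q^3=0$ on $\RR^2$.

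\begin{theorem}[Scattering for the infinite coupled system]\label{main}
Let $u_0\in L_x^2h^1$ and $\|u_0\|_{L_x^2\ell^2}\le\frac1{\sqrt2}\|Q\|_{L^2}$.
Then \eqref{nls} has a unique global solution $u\in C(\RR;L_x^2h^1)$ with
\[
\|u\|_{L_{t,x}^4h^1(\RR\times\RR^2\times\ZZ)}\le C,
\]
where $C$ depends only on $\|u_0\|_{L_x^2h^1}$. Moreover, there are
$u^\pm\in L_x^2h^1$ such that
\[
\|u(t)-e^{it\Delta}u^\pm\|_{L_x^2h^1}\to0\quad\text{as }t\to\pm\infty.
\]
\end{theorem}

\begin{remark}
With strict inequality, this is \cite[Theorem 1.1]{CGHY}. Equality needs no
extra argument here; for that case see also \cite{CMZ}. What we claim as new is
the proof.
\end{remark}

\subsection{The finite coupled system}

If only the components $0\le j<N$ are present, the threshold is larger, as was
shown in \cite{CGHY}.

\begin{theorem}[Scattering for the $N$-coupled system]\label{finite}
Let $N\ge1$ and $0<M_*<\frac N{2N-1}\|Q\|_{L^2}^2$. Every $u_0\in(L^2(\RR^2))^N$
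of mass at most $M_*$ gives rise to a global solution of \eqref{nls}. It
satisfies $\|u\|_{L_{t,x}^4}\le C(N,M_*)$ and scatters in $(L^2(\RR^2))^N$ in
both time directions.
\end{theorem}

We now describe the proof and the origin of its ingredients. As in
\cite{KM,TVZ}, a failure of the theorem produces an almost periodic solution. We
obtain it by extracting one profile, without a full profile decomposition. Its
orbit splits into infinitely many time intervals of unit $L^4$ norm, with
frequency scales $N_k$. We show that any finite set $B$ of consecutive indices
satisfies
\begin{equation}\label{chain}
\sum_{k\in B}N_k\lesssim\max_{k\in B}N_k\lesssim\min_{k\in B}N_k,
\end{equation}
which is absurd when $B$ is long. The first inequality comes from an interaction
Morawetz estimate \cite{CKSTT2,D2}, and the second from the almost conservation
of a truncated energy \cite{CKSTT1}.

The main simplification is in the control of the truncation errors. All of them
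are bounded by one quantity $Z(L)$, the $L^2_{t,x}$ norm of the product of $u$
with translates of its part above frequency $L$. A fast wave passes the slow
part of $u$ only once. We express this by differentiating a pairing of the two
mass densities, and obtain a recursion for $Z$ which gains two powers of the
frequency. One power pays for the length of the time interval, so the induction
on scales introduced by Dodson closes with room to spare. We use no atomic
spaces, no frequency projections with moving center, and no additional
regularity of the almost periodic solution.

The closest earlier work for this step is \cite{Wa}. It also uses translated
high-low products, the presence of two high frequencies in each error term, and
a Duhamel estimate which is uniform in the length of the interval. There the
bilinear bounds come from the mass and momentum identities together, whereas
Lemma~\ref{bilinear} needs only the mass identity. Proofs of bilinear estimates
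by local conservation laws go back to \cite{PV,Tblog}, and were developed for
nonlinear waves in \cite{D1,IT}.

The Morawetz estimate follows the plan of \cite{D2}: a radius which varies in
time is combined with a localized Gagliardo--Nirenberg inequality. We shorten it
in two ways. Our weight is a sum of two one dimensional weights with compact
Fourier support, and the smoothing algorithm of \cite{D2} becomes a max-min
formula, known in image analysis as an opening \cite{Se}.

Sections~\ref{s:local} and~\ref{s:var} contain the local theory and the
variational estimate. The almost periodic solution is constructed in
Section~\ref{s:ap}, its high frequencies are estimated in Section~\ref{s:long},
and it is excluded in Section~\ref{s:excl}. Section~\ref{s:finite} proves
Theorem~\ref{finite}.

\subsection{Notation and preliminaries}

Functions take values in $\ell^2(\ZZ)$ unless they are clearly scalar. We write
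\[
\bar f\cdot g=\sum_j\bar f_jg_j,\qquad
\langle f,g\rangle=\Re\int\bar f\cdot g\dd x,\qquad
\cL=i\partial_t+\Delta,
\]
and $\|f\|_2=\|f\|_{L_x^2\ell^2}$. For a time interval $I$, we abbreviate
$L^p_{t,x}\ell^2(I\times\RR^2\times\ZZ)$ to $L^p(I)$, and set
\[
\|v\|_{S(I)}=\sup_{t\in I}\|v(t)\|_2+\|v\|_{L^4(I)}.
\]
A solution is continuous in $L^2_x\ell^2$ and lies in $L^4(I)$ for every compact
$I$ in its lifespan. The \emph{symmetries} are the maps
\[
gf(x)=\lambda e^{i\vartheta+i\xi\cdot x}f(\lambda(x-x_0)),\qquad
\lambda>0,\quad\vartheta\in\RR,\quad \xi,x_0\in\RR^2.
\]
They act on solutions by scaling, translation, phase rotation and Galilean
transformation, and preserve the $L_x^2\ell^2$, $L_x^2h^1$ and $L^4$ norms.

The \emph{spectrum} of a function is the support of its spatial Fourier
transform. Fix a smooth radial $0\le\varphi\le1$ which equals $1$ on the unit
ball and is supported in the ball of radius $2$. Let $P^\xi_{\le L}$ have symbol
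$\varphi((\cdot-\xi)/L)$, and let $P^\xi_{>L}=1-P^\xi_{\le L}$. We omit $\xi$
when it is zero. Fix also a real even Schwartz function $\psi$ on $\RR$ with
spectrum in $[-1,1]$ and $|\psi|\le\psi(0)=1$. Then
\[
H(s)=\int_0^s\psi(r)^2\dd r
\]
is odd and bounded, and has spectrum in $[-2,2]$.

Besides Bernstein's inequality, we quote four facts about scalar functions on
$\RR^2$.
\begin{enumerate}
\item[(A)] The Strichartz estimate
$\|v\|_{S(I)}\lesssim\|v(t_0)\|_2+\|\cL v\|_{L^{4/3}(I)}$ for $t_0\in I$, see
\cite{T}. By Minkowski's inequality it also holds for $\ell^2$-valued $v$.
\item[(B)] The map $f\mapsto e^{it\Delta}f$ is compact from $L^2(\RR^2)$ to
$L^2_{\rm loc}(\RR\times\RR^2)$. This is the usual consequence of local
smoothing \cite{CS}.
\item[(C)] The inverse Strichartz inequality \cite{Bo,MV},
\cite[Section 4]{KV}. Suppose that $f_n$ is bounded in $L^2$ and
$\inf_n\|e^{it\Delta}f_n\|_{L^4(\RR)}>0$. Then there are symmetries $g_n$ and
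times $s_n$ such that a subsequence of $e^{-is_n\Delta}g_nf_n$ has a nonzero
weak limit.
\item[(D)] Weinstein's inequality \cite{We}:
$\|f\|_{L^4}^4\le2\|Q\|_2^{-2}\|f\|_2^2\|\nabla f\|_2^2$.
\end{enumerate}
Until Section~\ref{s:finite} we put $M_*=\frac12\|Q\|_2^2$.

\section{Local theory and the scattering criterion}\label{s:local}

\begin{proposition}\label{local}
\textup{(i)} For $s\in[-\infty,\infty]$ and $\phi\in L_x^2\ell^2$, the equation
\begin{equation}\label{duhamel}
u(t)=e^{it\Delta}\phi+i\int_s^te^{i(t-t')\Delta}F(u(t'))\dd t'
\end{equation}
has a unique maximal solution which lies in $L^4$ near $s$. Its $L^4$ norm is
infinite near any finite endpoint of its lifespan. There is $\eta_0>0$ such that
$\|e^{it\Delta}\phi\|_{L^4(\RR)}\le\eta_0$ implies $\|u\|_{L^4(\RR)}\le2\eta_0$.

\textup{(ii) (Stability)} Suppose that $\|\tilde u\|_{S(I)}\le A$, that $u$ is a
maximal solution, and that for some $t_0\in I$,
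\[
\|u(t_0)-\tilde u(t_0)\|_2+\|\cL\tilde u+F(\tilde u)\|_{L^{4/3}(I)}
\le\epsilon\le\epsilon_0(A).
\]
Then $u$ is defined on $I$ and $\|u-\tilde u\|_{S(I)}\le C(A)\epsilon$.

\textup{(iii)} Each $\|u_j(t)\|_2$ is constant. If $u(0)\in L_x^2h^1$ and
$\|u\|_{L^4(\RR)}\le A$, then $u\in C(\RR;L_x^2h^1)$,
$\|u\|_{L^4_{t,x}h^1}\le C(A)\|u(0)\|_{L_x^2h^1}$, and $u$ scatters in
$L_x^2h^1$.
\end{proposition}

\begin{proof}
We have
\begin{equation}\label{lip}
|F(u)-F(v)|\lesssim(|u|^2+|v|^2)|u-v|.
\end{equation}
By (A), the right side of \eqref{duhamel} is therefore a contraction on a ball
of $L^4(I)$ whenever $\|e^{it\Delta}\phi\|_{L^4(I)}\le\eta_0$. If $u\in L^4$ near
a finite endpoint, then $e^{-it\Delta}u(t)$ converges there and the solution
continues. This gives (i).

For (ii), cut $I$ into $O_A(1)$ intervals on which $\|\tilde u\|_{L^4}\le\eta$,
with $\eta$ a small absolute constant. On each of them $X=\|u-\tilde u\|_S$
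satisfies $X\lesssim X_0+\epsilon+(\eta+X)^2X$, where $X_0$ is the initial
difference. A continuity argument gives $X\lesssim X_0+\epsilon$, and we iterate.

For (iii), note that $u_j$ solves a linear equation with a real potential
bounded by $2|u|^2$. Hence its $L^2$ norm is constant. Applying (A) on intervals
where $\|u\|_{L^4}\le\eta$, we get
\[
\|u_j\|_{L^4(\RR)}+\|F_j(u)\|_{L^{4/3}(\RR)}\le C(A)\|u_j(0)\|_2.
\]
In particular $e^{-it\Delta}u_j(t)$ converges as $t\to\pm\infty$. Square
summation with the weight $\langle j\rangle$, Minkowski's inequality and
dominated convergence finish the proof.
\end{proof}

\section{The variational estimate}\label{s:var}

For $w\in H_x^1\ell^2$, define the density, current and velocity by
\[
\rho=|w|^2,\qquad p_\alpha=2\Im(\bar w\cdot\partial_\alpha w),\qquad
v_\alpha=p_\alpha/\rho\qquad(\alpha=1,2),
\]
with $v_\alpha=0$ where $\rho=0$. Since
$2\bar w\cdot\partial_\alpha w=2|w|\partial_\alpha|w|+ip_\alpha$, the
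Cauchy--Schwarz inequality gives
\begin{equation}\label{dia}
4|\partial_\alpha w|^2\ge4(\partial_\alpha|w|)^2+\rho v_\alpha^2
\quad\text{a.e.}
\end{equation}

\begin{lemma}\label{var}
Let $\|w\|_2^2\le M_*$, and let $\chi$ be real and smooth, with bounded
derivatives and $|\chi|\le1$. Then
\[
\int\chi^2\big|\nabla|w|\big|^2\dd x\ge\int\chi^4|w|^4\dd x
-M_*\|\Delta\chi\|_{L^\infty},
\qquad
E(w)\ge\frac14\int\Gamma(w)\dd x.
\]
\end{lemma}

\begin{proof}
By (D), the function $f=\chi|w|$ satisfies
\[
\int f^4\dd x\le\int|\nabla f|^2\dd x
=\int\Big(\chi^2\big|\nabla|w|\big|^2-\chi\Delta\chi\,|w|^2\Big)\dd x.
\]
This is the first claim. The second follows from the case $\chi=1$ and
\eqref{dia}.
\end{proof}

\section{Construction of the almost periodic solution}\label{s:ap}

Call a solution \emph{admissible} if it has data in $L_x^2h^1$ and mass at most
$M_*$. Let $\Lambda(A)$ be the supremum of the $L^4$ norms of admissible
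solutions with $\|u\|_{L_x^2h^1}^2\le A$. By Proposition~\ref{local}, it is
finite for small $A$, and Theorem~\ref{main} follows if it is finite for all $A$.
From now on we assume, for a contradiction, that
\[
A_0=\sup\{A:\Lambda(A)<\infty\}<\infty.
\]

\begin{lemma}[Compactness]\label{PS}
Let $u_n$ be admissible maximal solutions with
$\limsup\|u_n\|^2_{L_x^2h^1}\le A_0$. Suppose that their $L^4$ norms on $t\le0$
and on $t\ge0$ both tend to infinity, the value $\infty$ being allowed. Then
there are symmetries $g_n$ such that a subsequence of $g_nu_n(0)$ converges in
$L_x^2h^1$.
\end{lemma}

\begin{proof}
We pass to subsequences freely. For large $n$ we have
$\|e^{it\Delta}u_n(0)\|_{L^4(\RR)}>\eta_0$. The components with $|j|>J$
contribute $O(A_0^{1/2}/J)$ to this norm, so (C) applies to one fixed component.
Apply the resulting symmetries, and translate time so that $t=0$ becomes $t=s_n$.
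Then
\[
e^{-is_n\Delta}u_n(s_n)=\phi+r_n,\qquad\phi\ne0,\qquad
r_n\rightharpoonup0\ \text{ in }L_x^2h^1,\qquad s_n\to s\in[-\infty,\infty].
\]
In both $L_x^2\ell^2$ and $L_x^2h^1$ we have
$\|r_n\|^2=\|u_n\|^2-\|\phi\|^2+o(1)$. For large $n$, the solutions $W_n$ with
$W_n(s_n)=e^{is_n\Delta}r_n$ are therefore admissible, global, and bounded in
$L^4(\RR)$.

We claim that $W_n\to0$ in $L^2_{\rm loc}(\RR\times\RR^2;\ell^2)$. Given
$\epsilon>0$, discard the components with $|j|>1/\epsilon$, and cut $\RR$ into
$O_\epsilon(1)$ intervals on which $\|F(W_n)\|_{L^{4/3}}\le\epsilon$. We may
assume that their endpoints converge in $[-\infty,\infty]$. On each interval,
$W_n$ is within $O(\epsilon)$ in $L_t^\infty L_x^2$ of a free wave with bounded
data and $O(1/\epsilon)$ components. By (B), the sequence $W_n$ is thus
precompact in $L^2_{\rm loc}$. If $W_n\to W$ in $L^2_{\rm loc}$ and almost
everywhere, then $W\in L^4(\RR)$ and $F(W_n)\rightharpoonup F(W)$ in $L^{4/3}$.
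Test the Duhamel formula for $W_n$ against free waves, which belong to $L^4$. In
the limit, $W$ solves \eqref{duhamel} with zero data. Hence $W=0$, as claimed.

Let $U$ be the solution of \eqref{duhamel} with data $\phi$. Let $I$ be an
interval which contains $s_n$ for large $n$ and on which $U\in L^4(I)$.
Approximating $U$ in $L^4$ by bounded functions of compact support, we see that
$\big\||U||W_n|\big\|_{L^2(I)}\to0$. Consequently
\[
\|F(U+W_n)-F(U)-F(W_n)\|_{L^{4/3}(I)}\to0.
\]
Also $\|u_n(s_n)-U(s_n)-W_n(s_n)\|_2\to0$. By stability, $u_n$ is bounded in
$L^4(I)$.

If $s=\pm\infty$, we can take for $I$ a half-line, which contradicts the
hypothesis. If $\|\phi\|^2_{L_x^2h^1}<A_0$, we can take $I=\RR$, which does so
too. Thus $s$ is finite and $r_n\to0$ in $L_x^2h^1$, so that
$u_n(s_n)\to e^{is\Delta}\phi$.
\end{proof}

\begin{proposition}[The almost periodic solution]\label{ap}
There are an admissible solution $u$, intervals $J_k=[t_k,t_{k+1}]$, numbers
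$N_k>0$ and vectors $\xi_k\in\RR^2$, for $k=0,1,2,\dots$, such that uniformly
in $k$,
\begin{gather}
|J_k|\sim N_k^{-2},\qquad N_{k+1}\sim N_k,\qquad
|\xi_{k+1}-\xi_k|\lesssim N_k,\label{ap1}\\
\|u\|_{L^4(J_k)}=1,\qquad\int_{J_k}\int\Gamma(u)\dd x\dd t\gtrsim1,\label{ap2}\\
\lim_{R\to\infty}\|P^{\xi_k}_{>RN_k}u\|_{S(J_k)}=0,\label{ap3}\\
\lim_{R\to\infty}\int_{J_k}\iint\min\Big(1,\frac{N_k|x-y|}R\Big)
|u(t,x)|^4|u(t,y)|^2\dd x\dd y\dd t=0.\label{ap4}
\end{gather}
\end{proposition}

\begin{proof}
Since $\Lambda(A_0+1/n)=\infty$, a sequence as in Lemma~\ref{PS} exists: choose
the origin of time so as to bisect a large $L^4$ norm. Let $u$ be the maximal
solution whose data is the limit given by the lemma. By stability, its $L^4$
norm is infinite in both time directions. Put $t_0=0$ and define $t_{k+1}$ by
$\|u\|_{L^4(J_k)}=1$. Let $\xi_k$ and $N_k$ be the center and radius of a
smallest ball which carries two thirds of the mass of $\hat u(t_k)$. Along a
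sequence of functions which converges in $L^2$ to a nonzero limit, such centers
are bounded, and such radii are bounded above and below.

All the assertions are invariant under the symmetries, and it suffices to check
them along a subsequence of an arbitrary sequence $k=k_n$, with $R=R_n\to\infty$.
By Lemma~\ref{PS}, suitable transforms $u_n$ of $u(t_{k_n}+\cdot)$ have data
converging to the data of a solution $U$. By stability, $U$ has infinite forward
norm. Choose $T$ with $\|U\|_{L^4([0,T])}=2$; then $u_n\to U$ in $S([0,T])$. In
the new coordinates $J_{k_n}=[0,\tau_n]$, and we may assume that
$\tau_n\to\tau$, where $\|U\|_{L^4([0,\tau])}=1$. So $\tau>0$, and
$u_n(\tau_n)\to U(\tau)$. It follows that $N_{k_n}\sim N_{k_n+1}\sim1$ and that
$\xi_{k_n}$, $\xi_{k_n+1}$ are bounded. This gives \eqref{ap1}. The convergence
in $S([0,T])$ reduces \eqref{ap2}--\eqref{ap4} to the same statements for the
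single nonzero function $U$, for which they are clear.
\end{proof}

\section{Long time control of the high frequencies}\label{s:long}

In the first two subsections, $u$ is any solution of mass at most $M_*$ on a
compact interval $I$, and all implicit constants are absolute. Define
\[
[f,g]=\sup_{a\in\RR^2}\big\||f(t,x+a)|\,|g(t,x)|\big\|_{L^2(I\times\RR^2)},
\qquad
Z(L)=Z_I^\xi(L)=[u,P^\xi_{>L}u].
\]
We take $\xi=0$ unless it is displayed. By Galilean invariance this is no
restriction.

Write $f\preceq g$ if $|f(t)|\le\nu*|g(t)|$ for a positive measure $\nu$ on
$\RR^2$ which has total mass $O(1)$ and does not depend on $t$. The operators
$P^\xi_{\le L}$, $P^\xi_{>L}$, $L^{-1}\nabla P_{\le L}$ and
$L^{-2}\Delta P_{\le L}$ all send $g$ to a function $\preceq g$. The bracket is
symmetric, is a seminorm in each argument, and is at most
$\|f\|_{L^4}\|g\|_{L^4}$. By Minkowski's inequality, $[f,\cdot]\lesssim[g,\cdot]$
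whenever $f\preceq g$. In particular,
\begin{equation}\label{Zbasic}
\|P_{>L}u\|_{L^4(I)}^2\lesssim Z(L),\qquad
Z^{\xi'}_I(L')\lesssim Z^\xi_I(L)\quad\text{if }L'\ge2L+|\xi-\xi'|.
\end{equation}
Moreover, $Z_I^2$ is subadditive in $I$.

The functions differentiated below have bounded spectrum. By Bernstein's
inequality they are absolutely continuous in time with values in every $H^s$,
which justifies the computations.

\subsection{Truncated conservation laws}

Let $w=P_{\le L}u$, with density $\rho$ and current $p$. Define the errors
$\sigma$ and $\tau_\alpha$ by
\begin{align}
\partial_t\rho&=-\operatorname{div}p+\sigma,\label{mass}\\
\partial_tp_\alpha&=-4\sum_{\alpha'}\partial_{\alpha'}
\Re(\partial_\alpha\bar w\cdot\partial_{\alpha'}w)
+\partial_\alpha\Delta\rho+\partial_\alpha\cN(w)+\tau_\alpha.\label{mom}
\end{align}

\begin{lemma}\label{errors}
Let $b(t,x)$ be real, with $|b|\le1$ and spectrum in $|\xi|\le L/4$. Then
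\[
\int_I\Big(\Big|\int b\sigma\dd x\Big|+\frac1L\Big|\int b\tau_\alpha\dd x\Big|
+\frac1{L^2}\Big|\frac{\mathrm d}{\mathrm dt}E(w)\Big|\Big)\dd t
\lesssim Z(L/100)^2.
\]
\end{lemma}

\begin{proof}
Put $P=P_{\le L}$ and $\mathcal C=PF(u)-F(w)$, so that
$\partial_tw=i(\Delta w+F(w)+\mathcal C)$. Without $\mathcal C$, the equations
\eqref{mass} and \eqref{mom} would be the usual conservation laws, because
$2\sum_j|w_j|^2\nabla(2\rho-|w_j|^2)=\nabla\cN(w)$. Thus
$\sigma=2\Re(i\bar w\cdot\mathcal C)$ and
$\tau_\alpha=2\Re(\bar w\cdot\partial_\alpha\mathcal C
-\bar{\mathcal C}\cdot\partial_\alpha w)$. The three quantities to be estimated
are therefore of the form $\langle\mathcal C,g(w)\rangle$, where $g(w)$ is,
respectively,
\[
-2ibw,\qquad-2L^{-1}\big(2b\,\partial_\alpha w+(\partial_\alpha b)w\big),\qquad
iL^{-2}\big(\Delta w+F(w)\big).
\]

Split $u=\lo+\hi$ with $\lo=P_{\le L/100}u$, so that $w=\lo+P\hi$. Write
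$g(w)=g_1+g_2$ with $g_1=g(\lo)$. Bernstein's inequality gives
$|\nabla b|+|w|+|\lo|\lesssim L$. Hence, in all three cases, $g_1\preceq u$,
$g_2\preceq\hi$, and $g_1$ has spectrum in $|\xi|\le L/2$. Now expand
\[
\langle\mathcal C,g(w)\rangle=\langle F(\lo+\hi),Pg_1+Pg_2\rangle
-\langle F(\lo+P\hi),g_1+g_2\rangle
\]
multilinearly. The terms without $\hi$ cancel, since $PF(\lo)=F(\lo)$. The terms
with $g_1$ and exactly one $\hi$ add up to
$\langle F'(\lo)(1-P)\hi,g_1\rangle$. This vanishes, because the first entry has
spectrum in $|\xi|\ge L-4L/100$. Each remaining term is bounded by the integral
of a product of two factors $\preceq u$ and two factors $\preceq\hi$. Its time
integral is $O([u,\hi]^2)$ by the Cauchy--Schwarz inequality.
\end{proof}

\subsection{The bilinear estimate}

For $v\in C(I;L^2_x\ell^2)\cap L^4(I)$ with $\cL v\in L^{4/3}(I)$, set
\[
\|v\|_*^2=\|v\|_{S(I)}^2
+\sup_{a\in\RR^2}\int_I\int|v(t,x+a)|\,|\cL v(t,x)|\dd x\dd t.
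\]

\begin{lemma}\label{bilinear}
If $Z(\mu)\le1$ and $L\ge1000\mu$, then
\[
[u,P_{>L}v]\lesssim\Big(\frac\mu L+Z(\mu)\Big)^{1/2}\|v\|_*.
\]
\end{lemma}

\begin{proof}
By scaling we take $\mu=1$. Let $w=P_{\le100}u$. By \eqref{Zbasic},
$[u-w,P_{>L}v]\lesssim Z(1)^{1/2}\|v\|_{L^4}$, so it remains to estimate
$[w,P_{>L}v]$.

Write $\varphi(\xi/2)-\varphi(\xi)=\sum_\omega m_\omega(\xi)$, where $\omega$
runs over $(\pm1,0)$, $(0,\pm1)$ and
$m_\omega\in C_c^\infty(\{\omega\cdot\xi>1/2\})$. Then $P_{>L}v$ is the sum of
the functions $m_\omega(-i\nabla/\lambda)v$ over $\omega$ and
$\lambda=L,2L,4L,\dots$. Let $V$ be a spatial translate of one of them. It is
enough to prove that
\begin{equation}\label{piece}
\int_I\int|V|^2|w|^2\dd x\dd t\lesssim\lambda^{-1}\|v\|_*^2,
\end{equation}
since the square roots of these bounds are summable. Note that $V\preceq v$ and
$\cL V\preceq\cL v$, so $\|V\|_*\lesssim\|v\|_*$.

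We may assume that $\omega=(1,0)$. Consider
\[
\mathcal I(t)=\iint H(x_1-y_1)|V(t,x)|^2\rho(t,y)\dd x\dd y,
\qquad|\mathcal I(t)|\lesssim\|v\|_*^2.
\]
From \eqref{mass} and the identity
$\partial_t|V|^2=-2\operatorname{div}\Im(\bar V\cdot\nabla V)
+2\Im(\bar V\cdot\cL V)$, we obtain
\begin{equation}\label{Iprime}
\mathcal I'=\iint\psi(x_1-y_1)^2
\Big(2\Im(\bar V\cdot\partial_1V)(x)\rho(y)-|V(x)|^2p_1(y)\Big)\dd x\dd y+\cR,
\end{equation}
where $\cR$ collects the terms with $\cL V$ and with $\sigma$. The first of these
is $O(\int|V||\cL V|\dd x)$. In the second, $\sigma$ is tested against
$y\mapsto\int H(x_1-y_1)|V(x)|^2\dd x$. This function is $O(\|v\|_*^2)$ and has
spectrum in $|\xi|\le2$. By Lemma~\ref{errors} and $Z(1)\le1$, it follows that
$\int_I|\cR|\dd t\lesssim\|v\|_*^2$.

For fixed $y$, the function $\psi(x_1-y_1)V(x)$ has spectrum in
$\xi_1\ge\lambda/2-1$. For fixed $x$, the function $\psi(x_1-y_1)w(y)$ has
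spectrum in $|\xi|\le201$. Multiplying a function by the real factor $\psi$
multiplies its current by $\psi^2$. So Plancherel's theorem shows that the
integral in \eqref{Iprime} is at least
\[
(\lambda-404)\iint\psi(x_1-y_1)^2|V(x)|^2\rho(y)\dd x\dd y.
\]
Bernstein's inequality for $y\mapsto\psi(x_1-y_1)w(y)$, evaluated at $y=x$, gives
\[
|w(x)|^2\lesssim\int\psi(x_1-y_1)^2\rho(y)\dd y.
\]
Since $\lambda\ge1000$, integration of \eqref{Iprime} over $I$ proves
\eqref{piece}.
\end{proof}

\begin{proposition}[Decay in the frequency]\label{decay}
There is $\delta_0>0$ with the following property. If $Z(\mu)\le\delta_0$ and
$t_*\in I$, then
\[
Z(L)\lesssim\|P_{>\mu}u(t_*)\|_2+\Big(\frac\mu L\Big)^2Z(\mu)
\qquad\text{for all }L\ge2\mu.
\]
\end{proposition}

\begin{proof}
Put $\epsilon=\|P_{>\mu}u(t_*)\|_2$, and let $L\ge2000\mu$ and $\delta_0\le1$.
Since $P_{>L}F(P_{\le L/8}u)=0$, the bound \eqref{lip} yields
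\[
P_{>L}F(u)\preceq\big(|u|^2+|P_{\le L/8}u|^2\big)|P_{>L/8}u|.
\]
Hence every $v$ satisfies
\begin{equation}\label{source}
\sup_a\int_I\int|v(t,x+a)|\,|P_{>L}F(u)(t,x)|\dd x\dd t\lesssim[u,v]\,Z(L/8).
\end{equation}

We first show that
\begin{equation}\label{strich}
\|P_{>L}u\|_{S(I)}\lesssim\epsilon+Z(L/8).
\end{equation}
The free evolution of $P_{>L}u(t_*)$ contributes $O(\epsilon)$. By duality, the
Duhamel term is controlled by the integrals
$\int_I|\langle P_{>L}F(u),v\rangle|\dd t$, where $v$ is of one of two kinds.
Either $v$ is a free wave of mass one, or $\|\cL v\|_{L^{4/3}(I)}\le1$ and $v$
vanishes at an endpoint of $I$. In both cases $\|v\|_*\lesssim1$, by (A) and
H\"older's inequality. We may replace $v$ by $P_{>L/2}v$ in the pairing, and
$[u,P_{>L/2}v]\lesssim1$ by Lemma~\ref{bilinear}. So \eqref{strich} follows from
\eqref{source}.

Now take $v=P_{>L}u$ in \eqref{source}. Together with \eqref{strich} and
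\eqref{Zbasic}, this gives $\|P_{>L}u\|_*\lesssim\epsilon+Z(L/8)$. As
$P_{>2L}u=P_{>2L}P_{>L}u$, Lemma~\ref{bilinear} implies that
\[
Z(2L)\lesssim\Big(\frac\mu L+\delta_0\Big)^{1/2}\big(\epsilon+Z(L/8)\big).
\]
If $\delta_0$ is small and $C_1$ is large, we conclude that
\[
Z(16L)\le16^{-2}\big(\epsilon+Z(L)\big)\qquad\text{for }L\ge C_1\mu.
\]
Iterate this inequality, using $Z(L)\lesssim Z(\mu)$ for
$2\mu\le L\le16C_1\mu$.
\end{proof}

\subsection{The long time estimate}

From now on $u$ is the solution of Proposition~\ref{ap}, and implicit constants
may depend on it. A \emph{string} is a finite nonempty set $B$ of consecutive
indices. We put
\[
I_B=\bigcup_{k\in B}J_k,\qquad K(B)=\sum_{k\in B}N_k.
\]
The sum $K(B)$ plays the role of $\int N(t)^3\dd t$ in \cite{D1}. By
\eqref{ap1},
\begin{equation}\label{drift}
|\xi_k-\xi_{k'}|\le C_2K(B)\qquad\text{for }k,k'\in B.
\end{equation}

\begin{proposition}\label{long}
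There is $D\ge1$ such that $Z_{I_B}^{\xi_k}(L)\le\delta_0$ for every string $B$,
every $k\in B$ and every $L\ge DK(B)$.
\end{proposition}

\begin{proof}
We choose an integer $q\ge6$, then $\delta\le\delta_0$, and then $D\ge qC_2$. We
prove the bound with $\delta$ in place of $\delta_0$, by induction on the length
of $B$.

Let $K=K(B)$. Mark the indices at which the partial sums of the scales over $B$
reach or pass a new multiple of $K/q$. This cuts $B$ into at most $2q$ strings
$B'$, each of which is a single index or satisfies $K(B')\le K/q$. In both cases
\[
Z_{I_{B'}}^{\xi_{k'}}(L/q)\le\delta\qquad\text{for }k'\in B'.
\]
For a single index this follows from \eqref{ap2} and \eqref{ap3}, once $D/q$ is
large in terms of $\delta$. Otherwise it is the induction hypothesis.

Put $\mu=3L/q$. By \eqref{drift}, $|\xi_k-\xi_{k'}|\le L/q$. So \eqref{Zbasic}
and subadditivity give $Z_{I_B}^{\xi_k}(\mu)\le C\sqrt q\,\delta$. Provided that
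$C\sqrt q\,\delta\le\delta_0$, Proposition~\ref{decay} yields
\[
Z_{I_B}^{\xi_k}(L)\le C'\|P^{\xi_k}_{>\mu}u(t_k)\|_2+C'q^{-3/2}\delta.
\]
Here $C$ and $C'$ are absolute. Choose $q$ with $C'q^{-3/2}\le1/2$, and then
$\delta$ with $\delta\le\delta_0$ and $C\sqrt q\,\delta\le\delta_0$. Since
$\mu\ge3DN_k/q$, the first term is at most $\delta/2$ for large $D$, by
\eqref{ap3}. This closes the induction.
\end{proof}

\section{Ruling out the almost periodic solution}\label{s:excl}

Both inequalities in \eqref{chain} use the following truncation. Given a string
$B$ and $k_0\in B$, apply a Galilean transformation to make $\xi_{k_0}=0$. For a
parameter $\beta\ge200D+2C_2$, set
\begin{equation}\label{setup}
I=I_B,\qquad K=K(B),\qquad L=\beta K,\qquad w=P_{\le L}u.
\end{equation}

\begin{lemma}\label{trunc}
There is a function $\epsilon(r)$, which depends only on $u$ and tends to $0$ as
$r\to0$, such that for all $k\in B$,
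\begin{align}
Z_I(L/100)&\lesssim\beta^{-2}+\epsilon(N_{k_0}/K),\label{t1}\\
\|u-w\|_{S(J_k)}&\le\epsilon(1/\beta),\label{t2}\\
\sup_{t\in J_k}\|(\nabla-i\xi_k)w(t)\|_2&\le L\,\epsilon(N_k/K).\label{t3}
\end{align}
\end{lemma}

\begin{proof}
For \eqref{t1}, use Propositions~\ref{long} and~\ref{decay} with $\mu=DK$ and
$t_*=t_{k_0}$, and then \eqref{ap3}. By \eqref{drift} we have $|\xi_k|\le L/2$,
so $u-w=P_{>L}P^{\xi_k}_{>L/4}u$. As $L\ge\beta N_k$, the bound \eqref{t2}
follows from \eqref{ap3}. Finally, for any $R$ the norm in \eqref{t3} is at most
$2RN_k\|u\|_2+3L\|P^{\xi_k}_{>RN_k}u(t)\|_2$. Take $R=(K/N_k)^{1/2}$.
\end{proof}

\subsection{The interaction Morawetz estimate}

We begin by cutting the peaks off the sequence $N_k$.

\begin{lemma}\label{smooth}
Let $B$ be a string of length at least $m$. There are numbers $\tN_k$, $k\in B$,
with $C^{-m}N_k\le\tN_k\le N_k$ and
\[
\sum_{k,k+1\in B}|\tN_{k+1}-\tN_k|\le\frac2m\sum_{k\in B}\tN_k.
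\]
If $\tN_k\ne\tN_{k+1}$, then $\tN_k\sim\tN_{k+1}\sim N_k$. The constants do not
depend on $m$.
\end{lemma}

\begin{proof}
Define
\[
\tN_k=\max\Big\{\min_{k'\in B'}N_{k'}:\ B'\text{ is a string of length }m,\
k\in B'\subset B\Big\}.
\]
The first bounds follow from \eqref{ap1}. For $s>0$, the set $\{k:\tN_k>s\}$ is
a union of strings of length $m$. Its indicator function therefore has at most
$\frac2m\#\{k:\tN_k>s\}$ jumps. Integration in $s$ gives the bound on the
variation.

Suppose that $\tN_k>\tN_{k+1}$. A maximizing string for $k$ cannot contain
$k+1$, so it ends at $k$. Shifting it by one shows that
$\tN_{k+1}\ge\min(\tN_k,N_{k+1})$. Hence
$N_{k+1}=\tN_{k+1}<\tN_k\le N_k\lesssim N_{k+1}$. The other case is symmetric.
\end{proof}

\begin{proposition}\label{morawetz}
Every string satisfies $K(B)\lesssim\max_{k\in B}N_k$.
\end{proposition}

\begin{proof}
Otherwise there is a sequence of strings with $\max_BN_k/K(B)\to0$. Their lengths
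tend to infinity. We use \eqref{setup} with any $k_0\in B$, and choose large
constants $R$, $m$, $\beta$ in this order. Implicit constants do not depend on
them, and $o(\cdot)$ refers to the sequence of strings with all three fixed.

Let $\lambda(t)$ be continuous on $I$, affine on each $J_k$, and constant on the
last of these intervals, with $\lambda(t_k)=R/\tN_k$. By Lemma~\ref{smooth} and
\eqref{ap1},
\begin{equation}\label{lambda}
\lambda\sim\frac R{\tN_k}\ge\frac R{N_k}\ \text{ on }J_k,\qquad
\int_I\frac{(\lambda')^2}\lambda\dd t
\lesssim R\sum|\tN_{k+1}-\tN_k|\lesssim\frac Rm\sum_{k\in B}\tN_k.
\end{equation}
With $z=(x-y)/\lambda(t)$, define
\[
\cM(t)=\sum_{\alpha=1}^2\iint H(z_\alpha)\,p_\alpha(t,x)\rho(t,y)\dd x\dd y.
\]
Since $H$ is odd, we may replace $p$ by
$p-2\xi_k\rho=2\Im(\bar w\cdot(\nabla-i\xi_k)w)$ for $t\in J_k$. Thus
$\sup_I|\cM|=o(K)$ by \eqref{t3}.

By \eqref{mass} and \eqref{mom},
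\begin{align}
\lambda(\cM'-\cR)=\sum_\alpha\iint\Big\{&\psi(z_\alpha)^2
\Big(4|\partial_\alpha w(x)|^2\rho(y)-p_\alpha(x)p_\alpha(y)
-\lambda'z_\alpha p_\alpha(x)\rho(y)\Big)\notag\\
&-\psi(z_\alpha)^2\cN(w(x))\rho(y)
-\lambda^{-2}H'''(z_\alpha)\rho(x)\rho(y)\Big\}\dd x\dd y,\label{Mprime}
\end{align}
where $\cR$ collects the terms with $\tau_\alpha$ and $\sigma$. These are tested
against $\int H(z_\alpha)\rho(y)\dd y=O(1)$ and
$\int H(z_\alpha)p_\alpha(x)\dd x=O(L)$, respectively. Both weights have spectrum
in $|\xi|\le2/\lambda\le L/4$. Lemma~\ref{errors} and \eqref{t1} give
\begin{equation}\label{Rbound}
\int_I|\cR|\dd t\lesssim L\,Z_I(L/100)^2\lesssim\beta^{-3}K+o(K).
\end{equation}

Insert \eqref{dia} into \eqref{Mprime}, and symmetrize in $x$ and $y$ the three
terms which contain the velocity. With $d_\alpha=v_\alpha(x)-v_\alpha(y)$, their
sum is
\[
\frac12\iint\psi(z_\alpha)^2\big(d_\alpha^2-\lambda'z_\alpha d_\alpha\big)
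\rho(x)\rho(y)\dd x\dd y\ge-C(\lambda')^2,
\]
by completing the square and the boundedness of $s\psi(s)$. For the other terms,
fix $y$ and put $\chi(x)=\psi(z_1)\psi(z_2)$. Since $|\psi|\le1$,
Lemma~\ref{var} shows that
\begin{align*}
\sum_\alpha\int\psi(z_\alpha)^2\big(4(\partial_\alpha|w|)^2-\cN(w)\big)\dd x
&\ge\int\Big(4\chi^2\big|\nabla|w|\big|^2-2\cN(w)\Big)\dd x\\
&\ge\int\Big(2\Gamma(w)-4(1-\chi^4)|w|^4\Big)\dd x-C\lambda^{-2}.
\end{align*}
As $1-\chi^4\lesssim\min(1,|z|)$, we arrive at
\begin{align*}
\lambda(\cM'-\cR)\ge{}&2\|w\|_2^2\int\Gamma(w)\dd x
-C\iint\min(1,|z|)\,|w(x)|^4|w(y)|^2\dd x\dd y\\
&-C\lambda^{-2}-C(\lambda')^2.
\end{align*}

Divide by $\lambda$ and integrate over $J_k$. By \eqref{t2}, replacing $w$ by $u$
on the right changes the result by $O(\epsilon(1/\beta)\tN_k/R)$. After this
replacement, the first term contributes at least $c\tN_k/R$, by \eqref{ap2} and
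\eqref{lambda}. The second and third contribute an arbitrarily small multiple of
$\tN_k/R$ when $R$ is large, by \eqref{ap4} and \eqref{ap1}. Fix such an $R$.
Summing over $k$, we find that for all large $\beta$,
\[
\int_I(\cM'-\cR)\dd t\ge\Big(\frac c{2R}-\frac{CR}m\Big)\sum_{k\in B}\tN_k.
\]
Now fix $m$ much larger than $R^2$. By Lemma~\ref{smooth}, the right side is at
least $c_1K$, where $c_1>0$ does not depend on $\beta$ or $B$. In view of
\eqref{Rbound} and $\cM=o(K)$, this gives $c_1\le C\beta^{-3}+o(1)$, which is
false for large $\beta$.
\end{proof}

\subsection{The energy estimate}

\begin{proposition}\label{energy}
Every string satisfies $\max_{k\in B}N_k\lesssim\min_{k\in B}N_k$.
\end{proposition}

\begin{proof}
Let the minimum be attained at $k_0$ and the maximum at $k_1$. Suppose that
$N_{k_0}/N_{k_1}\to0$ along a sequence of strings, and use \eqref{setup} with a
fixed $\beta$. By \eqref{t3},
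$E(w(t_{k_0}))\le\frac12\|\nabla w(t_{k_0})\|_2^2=o(K^2)$. Lemma~\ref{errors} and
\eqref{t1} then give
\[
\sup_{t\in I}E(w(t))\le o(K^2)+CL^2Z_I(L/100)^2
\le\big(C\beta^{-2}+o(1)\big)K^2.
\]
By Proposition~\ref{morawetz}, $|J_{k_1}|\sim N_{k_1}^{-2}\lesssim K^{-2}$. For
large $\beta$, it follows from \eqref{ap2}, \eqref{t2} and Lemma~\ref{var} that
\[
1\lesssim\int_{J_{k_1}}\int\Gamma(w)\dd x\dd t
\le4\int_{J_{k_1}}E(w)\dd t\le C\beta^{-2}+o(1).
\]
This is a contradiction when $\beta$ is large enough.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Propositions~\ref{morawetz} and~\ref{energy} give \eqref{chain}, which bounds the
length of every string. But there are infinitely many intervals $J_k$. Hence
$A_0=\infty$, that is, $\Lambda(A)<\infty$ for every $A$. The theorem now follows
from parts (i) and (iii) of Proposition~\ref{local}.
\end{proof}

\section{Proof of Theorem \ref{finite}}\label{s:finite}

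Regard $\mathbb C^N$ as a subspace of $\ell^2(\ZZ)$. It is preserved by the flow,
by the symmetries and by weak limits, and on it the $h^1$ and $\ell^2$ norms are
equivalent. Call a solution admissible if it takes values in $\mathbb C^N$ and
has mass at most $M_*$, with $M_*$ as in Theorem~\ref{finite}. Put
$\theta=\|Q\|_2^2/M_*>2-1/N$. Keeping $\cN$ unchanged, redefine
\[
\Gamma(w)=\theta|w|^4-\cN(w)\ge\Big(\theta-2+\frac1N\Big)|w|^4.
\]
Here we used $\sum_j|w_j|^4\ge|w|^4/N$. Since $\Gamma(w)>0$ for $w\ne0$, the
proof of \eqref{ap2} is unaffected. By (D), Lemma~\ref{var} holds with
$\frac\theta2\chi^4|w|^4$ in place of $\chi^4|w|^4$, and with the same lower
bound for $E$. In the proof of Proposition~\ref{morawetz}, the term
$4(1-\chi^4)|w|^4$ becomes $2\theta(1-\chi^4)|w|^4$. The value of $M_*$ enters
nowhere else, except through constants. Thus $\Lambda(A)<\infty$ for every $A$,
and Proposition~\ref{local} gives the theorem. \qed

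\end{document}
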